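\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\uk}{\underline{\kk}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
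\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\title[Mackey functors and perverse sheaves]{Mackey functors and perverse sheaves on symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 20C30, 55N91}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Braden and Mautner identifying perverse sheaves on $S^n(\C^2)$, over an arbitrary field, with modules over the Hilbert-Schur algebra. We view a module as a Mackey functor and write down the corresponding perverse sheaf as a cellular chain complex. Neither Hilbert schemes nor hyperbolic restriction are used, and the argument applies equally to $S^n(\C^m)$ for all $m\ge 2$ and to many other finite quotient singularities.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%

Fix a field $\kk$, of any characteristic, and an integer $n \ge 0$. The symmetric product $S^n(\C^2)=(\C^2)^n/\fS_n$ has a stratification $\cS$ by the multiplicities of the points in a configuration. We write $\Perv_\cS(S^n(\C^2),\kk)$ for the category of $\cS$-constructible perverse sheaves of $\kk$-vector spaces.

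If $Z$ is a finite set, write $\Sh(Z)$ for the category of finite-dimensional $Z$-graded complex vector spaces. Convolution makes $\Sh(\fS_n)$ a tensor category. Permuting the entries of words in $[n]^n=\{1,\dots,n\}^n$ makes $\Sh([n]^n)$ a module category over it, in the sense of \cite{EGNO}.

\begin{definition}[\cite{BM}]
The \emph{Hilbert-Schur algebra} is obtained from the Grothendieck ring of module endofunctors by extending scalars:
\[ HS_\kk(n,n)=K_0\big(\End_{\Sh(\fS_n)}(\Sh([n]^n))\big)\otimes_\Z\kk .\]
\end{definition}

The purpose of this paper is to give a simpler proof of the following result of Braden and Mautner. Modules are always finite-dimensional.

\begin{theorem}[{\cite[Theorem 1.2]{BM}}]\label{thm:BM}
The categories $\Perv_\cS(S^n(\C^2),\kk)$ and $HS_\kk(n,n)\md$ are equivalent.
\end{theorem}

It takes no extra work to prove something more general. Let $V$ be a finite-dimensional real representation of a finite group $G$. Call a subgroup \emph{parabolic} if it is the stabilizer of a vector in $V$, and assume that
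\begin{equation}\label{eq:gap}\tag{$*$}
\dim V^H\le \dim V^K-2\quad\text{for all parabolic subgroups } K\subsetneq H .
\end{equation}
Let $\Mack_\kk(G,V)$ be the category of Mackey functors defined on the parabolic subgroups (see Definition~\ref{def:mackey}). Put $W=V\otimes_\R\C$, and let $\cS$ be the stratification of $W/G$ by conjugacy classes of stabilizers.

\begin{theorem}\label{thm:main}
If \eqref{eq:gap} holds, the functor $\cP$ of Definition~\ref{def:P} is an equivalence
\[\Mack_\kk(G,V)\xrightarrow{\ \sim\ }\Perv_\cS(W/G,\kk).\]
\end{theorem}

Take $G=\fS_n$ and $V=(\R^m)^n$. The parabolic subgroups are the Young subgroups attached to set partitions of $[n]$, and a partition with $r$ parts has a fixed space of dimension $mr$. So \eqref{eq:gap} holds for $m\ge2$, and $W/G$ is $S^n(\C^m)$, stratified by multiplicities. Proposition~\ref{prop:HS} identifies $\Mack_\kk(G,V)$ with $HS_\kk(n,n)\md$. Theorem~\ref{thm:BM} is thus the case $m=2$, and it remains true with $\C^2$ replaced by $\C^m$ for any $m\geq 2$.

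\subsection{Structure of proof}

The only earlier proof of Theorem~\ref{thm:BM} known to us is the original one. It obtains a projective generator from Hilbert schemes, using hyperbolic restriction and Brian\c{c}on's irreducibility theorem. It then constructs endomorphisms of this generator from a biadjunction, verifies a list of relations among them, and proves linear independence by a computation with Lagrangian cycles.

We go in the opposite direction, from modules to sheaves, so that there are no relations to verify. The cellular chains of $V$ form a complex $C_\bullet$ in a category of spans of $G$-sets. A Mackey functor $M$ therefore gives a complex of sheaves $\cP(M)$ on $W/G$ whose stalk at an orbit $O\subset W$ is
\[ M(C_\bullet\times O). \]
We study it for two families of Mackey functors. The first consists of the functors $F_K\colon X\mapsto\kk[X^K]$, which contain all simple Mackey functors as subobjects. The complex $\cP(F_K)$ is the pushforward $\Delta_K$ of the constant perverse sheaf on $W^K$. The second consists of the representable functors $A_X$. The stalks of $\cP(A_X)$ are Borel--Moore homology groups of quotients of vector spaces by finite groups, and we need only the two lowest of these groups.

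The one fact we use about morphisms of perverse sheaves on different strata is that $\Hom(\cG,\Delta_K)$ and $\Ext^1(\cG,\Delta_K)$ are controlled by a single stalk of $\cG$ (Lemma~\ref{lem:test}). Dimension shifting then shows that $\cP$ takes values in perverse sheaves, and that it carries a projective generator to a projective generator with the same endomorphisms.

\subsection{Outline of the paper}

Section~\ref{sec:spans} introduces Mackey functors and relates them to the Hilbert-Schur algebra. Section~\ref{sec:perv} proves two lemmas about the sheaves $\Delta_K$. In Section~\ref{sec:functor} we define $\cP$ and make the computations just described, and in Section~\ref{sec:equiv} we deduce Theorem~\ref{thm:main}. No result of \cite{BM} is used.

\begin{remark}
Two of our ingredients have their origin in \cite{BM}. The presentation in \cite[Theorem 2.4]{BM} amounts to the Mackey axioms for Young subgroups. Our Proposition~\ref{prop:HS} is a reformulation of it, and rests on the same basis of permutation modules. Also, the projectivity and injectivity of $\Delta_K$ for $K=1$ is observed in a footnote to the introduction of \cite{BM}, and Lemma~\ref{lem:test} can be viewed as an extension of that observation to the other strata. On the other hand, \cite{BM} also develops a Springer theory for the Hilbert--Chow morphism, which we neither need nor reprove.
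\end{remark}

\begin{remark}
The pieces from which $\cP$ is assembled are standard in equivariant topology. We use Dress's Mackey functors \cite{Dress} in the form given by Lindner \cite{Lindner}, and we argue with minimal subgroups in the manner of Th\'evenaz and Webb \cite{TW}. Sheaves on an orbit space of the kind in Section~\ref{sec:sheaves} appear in \cite{Segal,Honkasalo}. The stalks of $\cP(M)$ compute the Bredon homology \cite{Bredon} of the representation sphere $S^V$, and the definition was suggested by the $RO(G)$-graded cohomology of \cite{LMM}. The decomposition in the proof of Proposition~\ref{prop:compute}(c) is a chain-level form of the tom Dieck splitting \cite{tD}.

There is also a precedent for building perverse sheaves out of real cells and data with two variances. Kapranov and Schechtman \cite{KS1,KS2} describe perverse sheaves on $S^n(\C)$ in this way, in terms of braided bialgebras. That is the case $m=1$ above, where \eqref{eq:gap} fails.
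\end{remark}

%%%%%%%%%%%%%%%%%%%
\section{A category of spans and its modules}\label{sec:spans}
%%%%%%%%%%%%%%%%%%%

From now on we fix $G$ and $V$ satisfying \eqref{eq:gap}, together with a $G$-invariant inner product on $V$. The letters $H,K,L$ denote parabolic subgroups, and we put
\[ d_K=\dim_\R V^K=\dim_\C W^K,\qquad \Gamma_K=N_G(K)/K .\]
For $v,v'\in V$, the group $G_v\cap G_{v'}$ is the stabilizer of a general vector in the span of $v$ and $v'$. Hence intersections of parabolic subgroups are parabolic, and so are the stabilizers of points $v+iv'\in W$.

\subsection{Spans and Mackey functors}

Call a finite $G$-set \emph{admissible} if all its stabilizers are parabolic. Products and fiber products of admissible sets are admissible.

Let $\cB$ be the following $\kk$-linear category. Its objects are the admissible sets. The space $\cB(X,X')$ is generated by the isomorphism classes of spans $X\leftarrow T\to X'$ of admissible sets, subject to $[T\sqcup T']=[T]+[T']$. Thus the classes in which $T$ is a single orbit form a finite basis. Spans are composed by fiber product. Disjoint union is the direct sum in $\cB$, and Cartesian product is a bilinear functor $\cB\times\cB\to\cB$.

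The graph of a $G$-map $f\colon X\to X'$ gives morphisms $f_*\in\cB(X,X')$ and $f^*\in\cB(X',X)$, and a span with legs $f\colon T\to X$ and $h\colon T\to X'$ equals $h_*f^*$. We identify a fixed point $x\in X^K$ with the $G$-map $G/K\to X$, $gK\mapsto gx$.

\begin{definition}\label{def:mackey}
A \emph{Mackey functor} is a $\kk$-linear functor from $\cB$ to finite-dimensional $\kk$-vector spaces. These form an abelian category $\Mack_\kk(G,V)$.
\end{definition}

The representable functor $A_X=\cB(X,-)$ satisfies $\Hom(A_X,M)=M(X)$. Suppose that the admissible set $Z$ contains a copy of every admissible orbit. Then each object of $\cB$ is a summand of a sum of copies of $Z$. So $A_Z$ is a projective generator, and $M\mapsto M(Z)$ is an equivalence
\begin{equation}\label{eq:morita}
\Mack_\kk(G,V)\simeq\cB(Z,Z)\md .
\end{equation}
In particular, every Mackey functor has finite length and is a quotient of some $A_X$.

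\subsection{The functors $F_K$}

Taking $K$-fixed points commutes with fiber products and disjoint unions. We therefore have a Mackey functor
\[F_K(X)=\kk[X^K],\]
the space of functions on $X^K$, on which $f^*$ acts by pullback and $f_*$ by summation over fibers. The group $\Gamma_K$ acts on $F_K$ through its action on the sets $X^K$.

A \emph{minimal subgroup} of a nonzero Mackey functor $M$ is a parabolic subgroup $K$ which is minimal subject to $M(G/K)\neq0$.

\begin{lemma}\label{lem:embed}
Every simple Mackey functor $M$ embeds in some $F_K$.
\end{lemma}

\begin{proof}
Let $K$ be a minimal subgroup of $M$ and $\phi$ a nonzero linear form on $M(G/K)$. Define $u\colon M(X)\to F_K(X)$ by sending $m$ to the function $x\mapsto\phi(x^*m)$. These maps commute with every $f^*$.

Now take $f\colon X\to X'$ and $x'\in (X')^K$. The span $(x')^*f_*$ has one orbit for each $K$-orbit in $f^{-1}(x')$. A fixed point $x$ contributes $x^*$. Any other orbit contributes a morphism factoring through $G/L$ for some $L\subsetneq K$, which acts on $M$ by zero. Hence $u$ commutes with $f_*$ too, and is a morphism $M\to F_K$. It is nonzero on $G/K$, so it is injective.
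\end{proof}

\subsection{Relation with the Hilbert-Schur algebra}

\begin{proposition}\label{prop:HS}
Let $G=\fS_n$, $V=(\R^m)^n$ with $m\ge2$, and $Z=[n]^n$. Then $\cB(Z,Z)\cong HS_\kk(n,n)$, and $\Mack_\kk(G,V)\simeq HS_\kk(n,n)\md$.
\end{proposition}

\begin{proof}
The stabilizers of points of $Z$ are exactly the Young subgroups, so the second claim follows from the first and \eqref{eq:morita}.

A linear endofunctor of $\Sh(Z)$ is given by a matrix of vector spaces $E_{z,z'}$, namely the graded pieces of its values on the simple objects. A module structure on the functor is a system of isomorphisms $E_{z,z'}\cong E_{gz,gz'}$ compatible with multiplication in $G$. So module endofunctors are $G$-equivariant sheaves on $Z\times Z$, and they compose by matrix multiplication.

Send a span $T\to Z\times Z$ to the equivariant sheaf for which $E_{z,z'}$ has as a basis the fiber of $T$ over $(z,z')$. Fiber products go to matrix products, so we get an algebra homomorphism $\cB(Z,Z)\to HS_\kk(n,n)$.

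This map is a direct sum over the orbits in $Z\times Z$. For an orbit with stabilizer $H$, the source has a basis indexed by the $H$-conjugacy classes of Young subgroups $L\subset H$. The target is $K_0(\C H\md)\otimes\kk$, and $L$ is sent to the class of $\C[H/L]$. It remains to see that these classes form a $\Z$-basis of $K_0(\C H\md)$. When $H$ is a symmetric group, this holds because the matrix of multiplicities of Specht modules in Young permutation modules is unitriangular \cite[Corollary 2.4.7]{Sagan}. In general $H$ is a product of symmetric groups, and we take tensor products.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Perverse sheaves on $W/G$}\label{sec:perv}
%%%%%%%%%%%%%%%%%%%

\subsection{Stratification}

Let $\pi\colon W\to Y=W/G$ be the quotient map. Let $U_K\subset W$ be the set of points whose stabilizer is exactly $K$, so that $W^K=\bigsqcup_{H\supset K}U_H$. The strata of $\cS$ are the smooth varieties $Y_K=\pi(U_K)$, of dimension $d_K$. Near a point of $Y_K$, the stratified space $Y$ is the product of $Y_K$ with the cone $(W^K)^\perp/K$.

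By \eqref{eq:gap}, $U_K$ is the complement in $W^K$ of finitely many subspaces of real codimension at least four. It is therefore connected and simply connected, and $U_K\to Y_K$ is a universal cover with group $\Gamma_K$.

Let $D^b_\cS(Y,\kk)$ be the bounded derived category of complexes of sheaves whose cohomology sheaves are local systems of finite rank on each stratum. We use Verdier duality and the following standard facts \cite{BBD}, \cite[Chapter 3]{Achar}.
\begin{itemize}
\item $\Perv_\cS(Y,\kk)$ is the heart of a $t$-structure on $D^b_\cS(Y,\kk)$. A complex $\cG$ lies in ${}^pD^{\le0}$ if and only if $H^i(\cG_y)=0$ for all $K$, all $y\in Y_K$ and all $i>-d_K$. Duality exchanges ${}^pD^{\le0}$ and ${}^pD^{\ge0}$. In the heart, $\Ext^1(\cG,\cG')=\Hom(\cG,\cG'[1])$.
\item Perverse sheaves have finite length and finite-dimensional $\Hom$ spaces. The simple ones are the intermediate extensions of irreducible local systems on strata. Intermediate extension is fully faithful and preserves injections and surjections.
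\end{itemize}
All homology is taken with coefficients in $\kk$.

\subsection{The sheaves $\Delta_K$}

Let $\pi_K\colon W^K\to Y$ be the restriction of $\pi$, and put
\[\Delta_K=\pi_{K*}\uk_{W^K}[d_K]\in D^b_\cS(Y,\kk).\]
The action of $\Gamma_K$ on $W^K$ induces an action on $\Delta_K$.

\begin{lemma}\label{lem:simples}
Each $\Delta_K$ is perverse. Every simple object of $\Perv_\cS(Y,\kk)$ is the image of an element of $\kk\Gamma_K$ acting on $\Delta_K$, for some $K$.
\end{lemma}

\begin{proof}
Since $\pi_K$ is finite and $W^K$ is smooth, $\Delta_K$ is self-dual and concentrated in degree $-d_K$. Its support is $\overline{Y_K}$, so it is the intermediate extension of its restriction to $Y_K$. That restriction is the local system given by the regular representation of $\Gamma_K$, whose endomorphisms are spanned by the deck transformations.

The algebra $\kk\Gamma_K$ is self-injective, so each of its simple modules is both a quotient and a submodule of the regular module. It is thus the image of an endomorphism of the regular module. Now apply intermediate extension.
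\end{proof}

\begin{lemma}\label{lem:test}
Let $\cG\in\Perv_\cS(Y,\kk)$ and $y\in Y_K$.
\begin{enumerate}[label=(\alph*)]
\item $\dim\Hom(\cG,\Delta_K)=\dim H^{-d_K}(\cG_y)$.
\item If $H^{-d_K-1}(\cG_y)=0$, then $\Ext^1(\cG,\Delta_K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=d_K$ and $\cG'=\pi_K^*\cG$. Adjunction and Verdier duality on $W^K$ give
\[\Hom(\cG,\Delta_K[i])\cong\Hom(\cG',\uk_{W^K}[d+i])\cong H^{d-i}_c(W^K,\cG')^* .\]
The manifold $U_H$ has real dimension $2d_H$, and on it $\cG'$ lives in degrees at most $-d_H$. So $H^j_c(U_H,\cG')=0$ for $j>d_H$. By \eqref{eq:gap} it follows that $H^j_c(W^K\smallsetminus U_K,\cG')=0$ for $j\ge d-1$. Hence
\[H^j_c(U_K,\cG')\longrightarrow H^j_c(W^K,\cG')\]
is bijective for $j=d$ and surjective for $j=d-1$.

As $U_K$ is simply connected, the cohomology sheaves of $\cG'$ are constant on it. By Poincar\'e duality the hypercohomology spectral sequence reads
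\[E_2^{p,q}=H_{2d-p}(U_K)\otimes H^q(\cG_y)\ \Longrightarrow\ H^{p+q}_c(U_K,\cG'),\]
and it vanishes unless $p\le2d$ and $q\le-d$. In total degree $d$ there is only the corner term $H^{-d}(\cG_y)$, which proves (a). In total degree $d-1$ the terms are $H^{-d-1}(\cG_y)$ and $H_1(U_K)\otimes H^{-d}(\cG_y)=0$, which proves (b).
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Defining the functor}\label{sec:functor}
%%%%%%%%%%%%%%%%%%%

A Mackey functor has two kinds of structure maps. We use the maps $f^*$ to make sheaves on $Y$, and the maps $f_*$ to make differentials between them.

\subsection{The sheaf of a Mackey functor}\label{sec:sheaves}

For $y\in Y$, the fiber $O_y=\pi^{-1}(y)$ is an admissible orbit. If $y'$ is close to $y$, each point of $O_{y'}$ has a unique nearest point in $O_y$. This defines a $G$-map $r_{yy'}\colon O_{y'}\to O_y$. The nearest point is locally constant, so
\begin{equation}\label{eq:nearest}
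r_{yy''}=r_{yy'}\,r_{y'y''}\quad\text{for all $y''$ sufficiently close to $y'$.}
\end{equation}

Given a Mackey functor $M$, we define a sheaf $\underline M$ on $Y$. A section over an open set $U$ is a family $m_y\in M(O_y)$, $y\in U$, such that every $y\in U$ has a neighborhood on which
\[m_{y'}=r_{yy'}^*\,m_y .\]
By \eqref{eq:nearest}, this formula extends any element of $M(O_y)$ to a section near $y$. So the stalk of $\underline M$ at $y$ is $M(O_y)$.

Each $w\in U_K$ gives a bijection $G/K\to O_{\pi(w)}$, and for nearby points of $U_K$ these bijections turn the maps $r$ into the identity. So $\pi^*\underline M$ is constant on $U_K$, and $\underline M$ is $\cS$-constructible.

\begin{example}\label{ex:FK}
We have $(O_y)^K=\pi_K^{-1}(y)$. So for $M=F_K$, a family $(m_y)_{y\in U}$ is a function on $\pi_K^{-1}(U)$, and it is a section exactly when this function is locally constant. Thus $\underline{F_K}=\pi_{K*}\uk_{W^K}$, compatibly with the actions of $\Gamma_K$.
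\end{example}

\subsection{Cellular chains}

Choose a finite $G$-stable set of linear hyperplanes in $V$ such that every $V^K$ is an intersection of some of them. For $V=(\R^2)^n$, with coordinates $(a_i,b_i)$, the hyperplanes $a_i=a_j$ and $b_i=b_j$ will do. They cut $V$ into relatively open convex cones, which we call \emph{cells}. Let $C_j$ be the set of cells of dimension $j$.

Since every $V^K$ is a union of cells, all points of a cell have the same stabilizer. An element of $G$ that preserves a cell fixes a point of it, by convexity, and hence fixes it pointwise. It follows that $C_j$ is admissible, that $C_j^L$ is the set of $j$-cells in $V^L$, and that we can orient the cells $G$-invariantly.

Write $[\sigma:\tau]=\pm1$ for the incidence number of a cell $\sigma$ and a codimension one face $\tau$ of $\sigma$. With these incidence numbers, $\kk[C^L_\bullet]$ is the cellular complex computing the Borel--Moore homology of $V^L$. If $\Gamma$ is a subgroup of $\Gamma_L$, each cell of $V^L$ maps homeomorphically onto its image in $V^L/\Gamma$. So the quotient complex has homology
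\begin{equation}\label{eq:BM}
H_j\big(\kk[C^L_\bullet/\Gamma]\big)\cong H_j^{\BM}(V^L/\Gamma).
\end{equation}

The boundary map lifts to $\cB$. Let $I_j^\pm\subset C_j\times C_{j-1}$ be the set of pairs with $[\sigma:\tau]=\pm1$, regarded as a span, and put
\[\partial=[I_j^+]-[I_j^-]\in\cB(C_j,C_{j-1}).\]
Let $T$ be admissible, and take $\sigma\in C_j^L$ and $t\in T^L$. Every face of $\sigma$ is fixed by $L$. So the pullback of $I^\pm_j$ along $\sigma\colon G/L\to C_j$ consists of one copy of $G/L$ for each $\tau$ with $[\sigma:\tau]=\pm1$. This gives
\begin{equation}\label{eq:boundary}
(\partial\times\id_T)\circ(\sigma,t)_*=\sum_\tau[\sigma:\tau]\,(\tau,t)_*
\quad\text{in }\cB(G/L,\,C_{j-1}\times T).
\end{equation}
When $T$ is a point, this shows that $\partial^2\circ\sigma_*=0$ for all $\sigma$. Since $C_j$ is the direct sum of its orbits, $\partial^2=0$.

\begin{definition}\label{def:P}
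For a Mackey functor $M$, let $\cP(M)$ be the complex of sheaves on $Y$ whose term in degree $-j$ is the sheaf of the Mackey functor $M(C_j\times-)$, with differential induced by $\partial\times\id$.
\end{definition}

The stalk of $\cP(M)$ at a point of $Y_K$ is isomorphic to $M(C_\bullet\times G/K)$. In particular, $\cP$ takes short exact sequences to short exact sequences of complexes, and hence to distinguished triangles in $D^b_\cS(Y,\kk)$.

\subsection{Three computations}

\begin{proposition}\label{prop:compute}
The following hold in $D^b_\cS(Y,\kk)$.
\begin{enumerate}[label=(\alph*)]
\item There is an isomorphism $\cP(F_K)\cong\Delta_K$ under which the two actions of each element of $\Gamma_K$ agree up to sign.
\item If $M\ne0$, then $\cP(M)\neq0$.
\item For an admissible set $X$ and a point $y\in Y_K$,
\[\dim H^{-j}(\cP(A_X)_y)=\begin{cases}|X^K|&\text{if } j=d_K,\\ 0&\text{if } j<d_K\text{ or }j=d_K+1.\end{cases}\]
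\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $F_K(C_j\times T)=\kk[C_j^K]\otimes F_K(T)$, so Example~\ref{ex:FK} gives
\[\cP(F_K)=\kk[C^K_\bullet]\otimes\pi_{K*}\uk_{W^K}.\]
The fundamental cycle of $V^K$ spans a line in $\kk[C^K_{d_K}]$ on which $\Gamma_K$ acts by signs. The inclusion of this line in $\kk[C^K_\bullet]$ is a quasi-isomorphism.

(b) Let $K$ be a minimal subgroup of $M$. Then $M$ vanishes on all orbits of $C_j\times G/K$ except those through the points $(\sigma,eK)$ with $\sigma\in C_j^K$. By \eqref{eq:boundary}, the maps $(\sigma,eK)_*$ give an isomorphism of complexes
\[\kk[C^K_\bullet]\otimes M(G/K)\cong M(C_\bullet\times G/K).\]
Its homology in degree $d_K$ is $M(G/K)\ne0$.

(c) The stalk is the complex $\cB(X,C_\bullet\times G/K)$. A basis vector in degree $j$ is an isomorphism class of admissible orbits $O$ with a map to $X\times G/K$ and a map to $C_j$. We sort these vectors by the isomorphism class of $O\to X\times G/K$.

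Each such class has a representative $(x,p)\colon G/L\to X\times G/K$ in which $L\subset K$ and $p$ is the projection. Its automorphism group $\Gamma$ is the stabilizer of $x\in X^L$ in $N_K(L)/L$. The basis vectors belonging to the class are $(\sigma,p)_*\,x^*$, for $\sigma\in C^L_j/\Gamma$. By \eqref{eq:boundary} they span a subcomplex isomorphic to $\kk[C^L_\bullet/\Gamma]$. So \eqref{eq:BM} gives
\[H^{-j}(\cP(A_X)_y)\cong\bigoplus H_j^{\BM}(V^L/\Gamma),\]
with one summand for each class.

There are $|X^K|$ classes with $L=K$. They have $\Gamma=1$, and each contributes a single copy of $\kk$, for $j=d_K$. Suppose instead that $L\subsetneq K$, and let $S$ be the unit sphere in the orthogonal complement of $V^K$ in $V^L$. The group $\Gamma$ is a subquotient of $K$, so it acts trivially on $V^K$. Hence $V^L/\Gamma$ is the product of $V^K$ with the open cone on $S/\Gamma$, and
\[H_j^{\BM}(V^L/\Gamma)\cong\widetilde H_{j-d_K-1}(S/\Gamma).\]
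By \eqref{eq:gap}, $S$ is nonempty and connected. So this group vanishes for $j\le d_K+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Proof of the equivalence}\label{sec:equiv}
%%%%%%%%%%%%%%%%%%%

What remains is homological algebra. We abbreviate $P_X=\cP(A_X)$.

\subsection{Perversity}

\begin{proposition}\label{prop:perverse}
$\cP$ is an exact faithful functor $\Mack_\kk(G,V)\to\Perv_\cS(Y,\kk)$.
\end{proposition}

\begin{proof}
All the complexes $\cP(M)$ lie in degrees between $-\dim V$ and $0$. So there are smallest integers $a,b\geq0$ such that $\cP(M)\in{}^pD^{\le a}\cap{}^pD^{\ge-b}$ for \emph{every} $M$.

Suppose that $a>0$. Write an arbitrary $M$ as $A_X/M'$. Proposition~\ref{prop:compute}(c) shows that $P_X\in{}^pD^{\le0}$, so the triangle
\[P_X\to\cP(M)\to\cP(M')[1]\to\]
puts $\cP(M)$ in ${}^pD^{\le a-1}$. This contradicts the choice of $a$.

Suppose that $b>0$. If $M$ is simple, Lemma~\ref{lem:embed} and Proposition~\ref{prop:compute}(a) give a triangle
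\[\cP(F_K/M)[-1]\to\cP(M)\to\Delta_K\to,\]
which puts $\cP(M)$ in ${}^pD^{\ge1-b}$. By induction on length the same holds for all $M$, contradicting the choice of $b$.

Thus every $\cP(M)$ is perverse. The functor is exact because it takes short exact sequences to triangles. It kills no nonzero object, by Proposition~\ref{prop:compute}(b), and so it is faithful.
\end{proof}

\subsection{Computation of morphisms}

\begin{proposition}\label{prop:hom}
For every admissible set $X$ and Mackey functor $M$, the map
\[\theta_M\colon M(X)=\Hom(A_X,M)\longrightarrow\Hom(P_X,\cP(M))\]
given by $\cP$ is an isomorphism.
\end{proposition}

\begin{proof}
It is always injective, since $\cP$ is faithful. For $M=F_K$ the source has dimension $|X^K|$. So does the target, by Lemma~\ref{lem:test}(a) and parts (a) and (c) of Proposition~\ref{prop:compute}. Hence $\theta_{F_K}$ is bijective.

Next let $M\subset F_K$. The composite of a morphism $P_X\to\cP(M)$ with the inclusion into $\cP(F_K)$ equals $\cP(u)$ for some $u\colon A_X\to F_K$. By faithfulness $u$ becomes zero in $F_K/M$, so it factors through $M$. Thus $\theta_M$ is bijective. By Lemma~\ref{lem:embed} this covers every simple $M$.

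Finally, let $M$ have composition factors $M_1,\dots,M_r$. The functor $\Hom(P_X,\cP(-))$ is left exact, so
\[\dim\Hom(P_X,\cP(M))\le\sum_i\dim M_i(X)=\dim M(X).\]
The injection $\theta_M$ is therefore bijective.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be an admissible set containing every admissible orbit. We claim that $P_Z$ is a projective generator of $\Perv_\cS(Y,\kk)$. As all objects have finite length, it suffices to show that $\Hom(P_Z,\cG)\neq0$ and $\Ext^1(P_Z,\cG)=0$ for each simple $\cG$.

By Lemma~\ref{lem:simples} and Proposition~\ref{prop:compute}(a), $\cG$ is the image of $\cP(u)$ for an endomorphism $u$ of some $F_K$. Since $\cP$ is exact, $\cG\cong\cP(M)$, where $M\subset F_K$ is the image of $u$. Proposition~\ref{prop:hom} gives $\Hom(P_Z,\cG)=M(Z)\ne0$. It also turns the long exact sequence of $0\to\cG\to\Delta_K\to\cP(F_K/M)\to0$ into
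\[F_K(Z)\to(F_K/M)(Z)\to\Ext^1(P_Z,\cG)\to\Ext^1(P_Z,\Delta_K).\]
The first arrow is surjective. The last group is zero, by Lemma~\ref{lem:test}(b) and Proposition~\ref{prop:compute}(c). This proves the claim.

It follows that $\Hom(P_Z,-)$ is an equivalence from $\Perv_\cS(Y,\kk)$ to $\End(P_Z)^{\mathrm{op}}\md$. By Proposition~\ref{prop:hom}, $\cP$ identifies $\End(P_Z)^{\mathrm{op}}$ with $\End(A_Z)^{\mathrm{op}}=\cB(Z,Z)$, and the composite $\Hom(P_Z,\cP(-))$ is the equivalence \eqref{eq:morita}. Hence $\cP$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
For $G=\fS_n$ and $V=(\R^2)^n$, Theorem~\ref{thm:main} and Proposition~\ref{prop:HS} give
\[\Perv_\cS(S^n(\C^2),\kk)\simeq\Mack_\kk(G,V)\simeq HS_\kk(n,n)\md.\qedhere\]
\end{proof}

\end{document}
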